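# Regularized Gauss–Newton iteration for inverse obstacle scattering: local convergence at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the iteratively regularized Gauss–Newton method converges locally for inverse scattering by a sound-soft obstacle, provided each linearized problem is solved over the complex numbers before the real part is taken. The result holds in two and three dimensions, at any wave number, for one incident wave, any open aperture, and boundaries of finite Sobolev smoothness. No nonlinearity condition and no source condition is assumed, and the rates are optimal among all methods. For obstacles in a diffusive medium the same proof gives minimax rates for the unmodified Hohage–Werner iteration with Poisson data. We also show that the tangential cone condition is false for these problems, and that the scattering theorem is false as stated if the linearized problem is solved over the reals.

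## 1. Introduction

The iteratively regularized Gauss–Newton method (IRGNM) is a standard way to recover an obstacle $q^\dagger$ from scattering data $F(q^\dagger)$. Whether it converges for this problem is a long-standing question; see [4, Chapter 5]. The best previous results that I know are these.

* If $F'$ is only assumed Lipschitz, convergence is known when $q^\dagger-q_0$ lies in the range of $F'(q^\dagger)^*$, where $q_0$ is the initial guess [2, 3]. The singular values decay at least exponentially here, so this is an analyticity-type assumption.
* Hohage [10, 11] obtained logarithmic rates under source conditions that correspond to Sobolev smoothness. Hohage and Werner [12] treated general data misfits and Poisson data. These theorems assume a structural restriction on the nonlinearity of $F$, such as the tangential cone condition [8]. These restrictions have not been verified for obstacle scattering.
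* For analytic boundaries, Potthast [18] proved convergence of a different Newton-type scheme, based on continuing the field from its far field; see also [20]. Sini and Thành [21] analysed multifrequency Newton methods for shapes described by finitely many modes. The recent paper [19] proves convergence of Tikhonov minimizers and uses a Gauss–Newton iteration numerically.
* Kaltenbacher [14, 15] proved convergence of Newton-type methods for coefficient problems by enlarging the parameter space until a range invariance condition holds.

This paper proves local convergence under smoothness assumptions alone (Theorem 1), with optimal rates (Theorem 2), including for Poisson data in the diffusive case (Theorem 3). Theorem 4 shows that the theory of [12] cannot give these results.

The main observation is that the Taylor remainder lies almost in the range of $F'(q)$. It can be represented to accuracy $\sqrt\alpha$ at a cost that is polynomial in $\log(1/\alpha)$. The IRGNM then behaves like a Nash–Moser iteration [17], with Tikhonov regularization as the smoothing step. Allowing complex increments is a small enlargement of the parameter space, in the spirit of [14].

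The results are local, and the required Sobolev index is large and not optimized. Sound-hard obstacles and phaseless data are not treated. For acoustic scattering, I do not decide whether the iteration with real increments converges for a *fixed* initial regularization parameter.

## 2. Setting and results

### Obstacles and data

Let $d\in\{2,3\}$. Let $D_0\subset\mathbb R^d$ be bounded and open, with connected exterior, $C^\infty$ boundary $\Gamma_0$ and outer normal $\nu_0$. Let $J\ni0$ be an open interval such that $(y,r)\mapsto y+r\nu_0(y)$ is a diffeomorphism on $\Gamma_0\times J$. A function $q:\Gamma_0\to J$ defines the surface
$$\Gamma_q=\{x_q(y):y\in\Gamma_0\},\qquad x_q(y)=y+q(y)\nu_0(y),$$
which bounds an obstacle $D_q$ with outer normal $\nu$. We fix $R$ and call $q$ *admissible* if $\overline{D_q}\subset B_R$. Taking $\Gamma_0$ to be the unit sphere $\mathbb S$ gives the usual star-shaped obstacles.

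Functions on $\Gamma_q$ are identified with functions on $\Gamma_0$. We write $H^t=H^t(\Gamma_0)$ and $\|h\|_t=\|(1-\Delta_{\Gamma_0})^{t/2}h\|_{L^2}$.

The total field is $u_q=u^i+u_q^s$. Here $u_q^s$ is the outgoing solution of $\Delta v+k^2v=0$ outside $D_q$ for which $u_q=0$ on $\Gamma_q$. Let $\Phi$ be the outgoing fundamental solution. We consider two cases.

* **(A) Acoustics:** $k>0$ and $u^i$ is a plane wave.
* **(D) Diffusion:** $k^2<0$, "outgoing" means decaying, and $u^i=\Phi(\cdot-x_0)$ with $|x_0|>R$. Then $u_q>0$ is the photon density around a perfect absorber.

Let $\Sigma\subset\mathbb S$ be nonempty and open, and let $Y=L^2(\Sigma)$ with norm $\|\cdot\|$. The observation $\mathcal Ov$ is either the near field $v(R\,\cdot)|_\Sigma$ or, in case (A), the far field $v_\infty|_\Sigma$. We put $F(q)=\mathcal Ou_q$ for near-field data and $F(q)=\mathcal Ou_q^s$ for far-field data.

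Let $K_qf=\mathcal Ov$, where $v$ is outgoing with boundary values $f$. The domain derivative [16] is
$$F'(q)h=A_qh:=-K_q(w_qh),\qquad w_q=\partial_ru_q|_{\Gamma_q}=(\nu_0\cdot\nu)\,\partial_\nu u_q .$$
This formula also defines $A_qh$ for complex $h$.

We say that $q$ has *order $m$* if at every point some derivative of $w_q$ of order at most $m$ is nonzero. **Every smooth admissible $q$ has finite order, and in case (D) the order is $0$** (Lemma 5).

### The iteration

Let $X$ be the complex space $H^s$ in case (A) and the real space $H^s$ in case (D). Let $\alpha_0\le1$, $\alpha_n\to0$ and $1\le\alpha_n/\alpha_{n+1}\le C_{\rm dec}$. Given a misfit $\mathcal S$, a set $\mathfrak B\subset X$ and a real initial guess $q_0$, set
$$\tilde q_{n+1}\in\operatorname*{argmin}_{p\in\mathfrak B}\Big[\mathcal S\big(F(q_n)+A_{q_n}(p-q_n)\big)+\alpha_n\|p-q_0\|_s^2\Big],\qquad q_{n+1}=\operatorname{Re}\tilde q_{n+1}. \tag{1}$$
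In case (D) this is exactly the method of [12].

Put $g^\dagger=F(q^\dagger)$. As in [12], we assume that minimizers exist and describe the noise level $\delta$ by
$$C_{\mathcal S}^{-1}\|g-g^\dagger\|^2-C_{\mathcal S}\delta^2\le\mathcal S(g)-\mathfrak s\le C_{\mathcal S}\|g-g^\dagger\|^2+C_{\mathcal S}\delta^2. \tag{2}$$
Here $\mathfrak s$ is a constant, and (2) is required for the arguments $g$ that occur in (1).

The basic example is $\mathfrak B=X$ and $\mathcal S(g)=\|g-g^\delta\|^2$ with $\|g^\delta-g^\dagger\|\le\delta$. Then (2) holds with $C_{\mathcal S}=2$. With $A=A_{q_n}$, the iteration reads
$$q_{n+1}=q_0+\operatorname{Re}\,(A^*A+\alpha_n)^{-1}A^*\big(g^\delta-F(q_n)+A(q_n-q_0)\big).$$

We stop at $n_*=\min\{n:\alpha_n<\delta\}$, with $n_*=\infty$ if $\delta=0$. For $0<\alpha\le1$ define
$$N(\alpha)=\log\frac e\alpha,\qquad M(\alpha)=\begin{cases}N(\alpha)&\text{for near-field data,}\\ N(\alpha)/\log(eN(\alpha))&\text{for far-field data.}\end{cases}$$

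### Results

**Theorem 1 (convergence).** *Let $s\ge3m+18$ be an integer, and let $q^*\in H^s$ be admissible and of order $m$. There are $\rho_*,C>0$, depending only on the scattering configuration, $q^*$, $s$, $C_{\rm dec}$ and $C_{\mathcal S}$, with the following property. Suppose that*
$$\|q_0-q^*\|_s\le\rho_*,\qquad\|q^\dagger-q_0\|_s\le\rho\le\rho_*N(\alpha_0)^{-2s},\qquad\delta\le\min(\rho^2,\alpha_0),$$
*and that $\mathfrak B$ contains the closed ball in $X$ of radius $2\rho$ about $q_0$. Then:*

1. *All iterates with $n\le n_*$ are admissible, and $\|q_n-q^\dagger\|_s\le C\rho$.*
2. *If $0\le t\le s\le\tau\le2s$ and $q^\dagger-q_0\in H^\tau$, then for $n\le n_*$*
$$\|q_n-q^\dagger\|_t\le C\big(1+\|q^\dagger-q_0\|_\tau\big)M(\alpha_n)^{t-\tau}.$$
*In particular $\|q_{n_*}-q^\dagger\|_t=O(M(\delta)^{t-\tau})$.*
3. *If $\delta=0$, then $q_n\to q^\dagger$ in $H^s$. As $\delta\to0$, $q_{n_*}\to q^\dagger$ in $H^s$.*

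For far-field data, taking $\tau=s$ gives
$$\|q_{n_*}-q^\dagger\|_{L^2}\le C\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^{s}.$$
The algorithm does not need to know $\tau$.

**Theorem 2 (optimality).** *Let $q_0,\rho,t,\tau$ be as in Theorem 1. For all small $\delta$ there are admissible $q_\pm$ with*
$$\|q_\pm-q_0\|_\tau\le\rho,\qquad\|F(q_+)-F(q_-)\|\le\delta,\qquad\|q_+-q_-\|_t\ge c\rho\,M(\delta)^{t-\tau}.$$
*Hence no reconstruction method has a better worst-case rate on this class.*

Logarithmic stability and instability estimates for obstacles go back to [13] and [6]. The scale $1/M$ also appears in [23] as the resolution of a sampling indicator.

**Theorem 3 (Poisson data).** *In case (D), let $q_0,\rho,t,\tau$ be as in Theorem 1. Let $TG_T$ be a Poisson process on $\Sigma$ with intensity $TF(q^\dagger)$. Run (1) with*
$$\mathcal S(g)=\int_\Sigma g\,d\theta-\int_\Sigma\log g\,dG_T,\qquad\mathfrak B=\{p:\|p-q_0\|_s\le2\rho\},$$
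*and stop at the first $n_*$ with $\alpha_{n_*}<T^{-1/8}$. Then for large $T$*
$$\sup_{\|q^\dagger-q_0\|_\tau\le\rho}\mathbf E\|q_{n_*}-q^\dagger\|_t^2\le C(\log T)^{-2(\tau-t)},$$
*and this rate is minimax.*

**Theorem 4 (two obstructions).** *Let $s\ge18$.*

*(a) For every smooth admissible $q^\dagger$ there are real $h_j\to0$ in $H^s$ with*
$$\frac{\|F'(q^\dagger)h_j\|}{\|F(q^\dagger+h_j)-F(q^\dagger)\|}\to0.$$

*(b) In case (A), let $D_0$ be the unit disc and $q_0=0$, and use exact full-aperture far-field data. Let $q_1^{\mathbb R}$ be the first iterate of (1) with quadratic misfit and with $\mathfrak B$ the real space $H^s$. For every $a\ge1$ there are arbitrarily small $\alpha_0$ and constant functions $q^\dagger$ with*
$$|q^\dagger|\le N(\alpha_0)^{-a}\qquad\text{and}\qquad\|q_1^{\mathbb R}\|_0>N(\alpha_0)^a.$$

By (a), the tangential cone condition
$$\|F(p)-F(q)-F'(q)(p-q)\|\le\eta\|F(p)-F(q)\|$$
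fails in every neighbourhood of $q^\dagger$ for every $\eta<1$. The generalized condition [12, Assumption 4B] also fails, whatever its constants, as one sees by linearizing at the true solution. This holds for the squared norm and, in case (D), for the Kullback–Leibler divergence. By (b), Theorem 1 is false for real increments in case (A), even for concentric discs.

## 3. Preliminaries

Let $U$ be a sufficiently small closed ball about $q^*$ in the real space $H^s$. Constants are uniform in $q\in U$. Put $\sigma=s-3$. Since $\dim\Gamma_0\le2$, we have $H^j\subset C^{j-2,1/2}$.

Fix $R'<R$ and $r_0>0$ with $2|k|r_0\le1$, such that every $\Gamma_q$ has interior and exterior tangent balls of radius $r_0$ and the $2r_0$-neighbourhood of $D_q$ lies in $B_{R'}$.

**Regularity.** We use the following standard facts [4, 7]. For $2\le j\le s-2$, the outgoing solution with boundary values $f$ satisfies
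$$\|v\|_{C^{j,1/2}(\mathbb R^d\setminus D_q)}\le C\|f\|_{C^{j,1/2}}. \tag{3}$$
Moreover, $q\mapsto w_q$ is real analytic from $C^{j,1/2}$ to $C^{j-1,1/2}$.

To see uniformity and analyticity, pull the problem back to the exterior of $D_{q^*}$ by a diffeomorphism that is affine in $q$ and equals the identity away from the boundary. This gives an analytic family of operators between fixed Schauder spaces, invertible at $q^*$. In particular $w_q$ is bounded in $C^\sigma$, and the order-$m$ condition holds uniformly on $U$.

**Green's formulas.** Let $\langle\cdot,\cdot\rangle$ be the bilinear $L^2$ pairing. For $g\in Y$ put
$$v_g(x)=\langle\mathcal O\Phi(\cdot-x),g\rangle .$$
This function solves the Helmholtz equation in $B_R$, and $|v_g|\le C\|g\|$ on $B_{R'}$. Let $V_g$ be the total field for the obstacle $D_q$ and the incident field $v_g$. With $j_q$ the surface Jacobian of $x_q$, put $\phi=j_q\partial_\nu V_g$ and $\psi_q=j_q\partial_\nu u_q$. Green's representation formulas [4, Chapters 2–3] give
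$$\langle K_qf,g\rangle=\int_{\Gamma_0}f\phi\,dy, \tag{4}$$
$$v_g(x)=\int_{\Gamma_0}\Phi(x-x_q(y))\,\phi(y)\,dy\qquad(x\in D_q), \tag{5}$$
$$\langle\mathcal Ou_q^s,g\rangle=-\int_{\Gamma_0}v_g(x_q(y))\,\psi_q(y)\,dy. \tag{6}$$

**Three balls.** A solution of the Helmholtz equation in $B(z,r_3)$, where $|k|r_3\le1$, has an expansion in spherical harmonics
$$v(z+r\theta)=\sum_{\ell\ge0}r^\ell\beta_\ell(r)Y_\ell(\theta),\qquad\tfrac12\le\beta_\ell\le\tfrac32. \tag{7}$$
Indeed, the Bessel series gives $|\beta_\ell(r)-1|\le e^{|k|^2r^2/4}-1$. Hölder's inequality applied to $\sum_\ell\|Y_\ell\|^2r^{2\ell+d}/(2\ell+d)$ then yields
$$\|v\|_{L^2(B(z,r_2))}\le3\,\|v\|_{L^2(B(z,r_1))}^{1-\vartheta}\|v\|_{L^2(B(z,r_3))}^{\vartheta},\qquad r_2=r_1^{1-\vartheta}r_3^\vartheta . \tag{8}$$

**Lemma 5.** *Every smooth admissible $q$ has finite order. In case (D), $w_q>0$.*

*Proof.* The second claim is Hopf's lemma. For the first, suppose that $w_q$ vanishes to infinite order at a point. The equation then shows that all derivatives of $u_q$ vanish there.

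Reflect $u_q$ oddly in boundary normal coordinates. The result solves an elliptic equation with Lipschitz leading coefficients and bounded lower-order coefficients. Such equations have the strong unique continuation property [1], so $u_q\equiv0$. This is impossible, because $u^i$ is not an outgoing solution in the exterior. Compactness of $\Gamma_0$ gives a uniform $m$. ∎

**Lemma 6.** *Let $Q\subset\Gamma_0$ be a geodesic ball with centre $y_0$ and small radius $\varepsilon$. Write $w=w_q$ and, in normal coordinates, $W=\sum_{|\beta|\le m}\varepsilon^{|\beta|}|\partial^\beta w(y_0)|$. Then*
$$W\ge c\varepsilon^m,\qquad\|w\|_{L^2(Q)}\ge cW|Q|^{1/2},\qquad|w(y)|+\varepsilon|\nabla w(y)|\le CW\Big(1+\frac{|y-y_0|}\varepsilon\Big)^m \tag{9}$$
*for all $y\in\Gamma_0$. For all large $\lambda$ and all $f\in H^\sigma$,*
$$\|f\|_0\le C\big(\lambda^m\|wf\|_0+\lambda^{-\sigma}\|f\|_\sigma\big). \tag{10}$$

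*Proof.* The first inequality in (9) is the order condition. The third follows from it and Taylor's formula. For the second, equivalence of norms on polynomials shows that the Taylor polynomial of degree $m$ has root mean square at least $cW$ on $Q$. The remainder is $O(\varepsilon^{m+1})=O(\varepsilon W)$.

Now take $\varepsilon=1/\lambda$, and let $f_Q$ be the mean of $f$ on $Q$. By (9),
$$cW\|f_Q\|_{L^2(Q)}\le\|wf\|_{L^2(Q)}+CW\|f-f_Q\|_{L^2(Q)}.$$
Apply Poincaré's inequality and sum over a cover with bounded overlap. This gives $\|f\|_0\le C(\lambda^m\|wf\|_0+\lambda^{-1}\|f\|_1)$. Interpolating $\|f\|_1$ between $\|f\|_0$ and $\|f\|_\sigma$ gives (10). ∎

For $M=M(\alpha)$ define the norm
$$|h|_\alpha=\|h\|_s+M^s\|h\|_0 .$$
By interpolation,
$$\|h\|_t\le M^{t-s}|h|_\alpha\qquad(0\le t\le s). \tag{11}$$

## 4. Sharp stability of the linearized problem

**Proposition 7.** *For $q\in U$, $0<\alpha\le1$ and complex $h\in H^s$,*
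$$|h|_\alpha\le C\big(\|h\|_s+\alpha^{-1/2}\|A_qh\|\big).$$

*Proof.* Normalize $\|h\|_0=1$, and let $\lambda\ge1$ satisfy $\|h\|_s\le\lambda^s$. We show that
$$\|A_qh\|\ge e^{-C\omega(\lambda)}, \tag{12}$$
where $\omega(\lambda)=\lambda$ for near-field data and $\omega(\lambda)=\lambda\log(e\lambda)$ for far-field data.

This suffices. Take $\lambda=\|h\|_s^{1/s}$ and a small constant $c_1$. If $\lambda\ge c_1M$, then $M^s\le C\|h\|_s$. Otherwise $\omega(\lambda)\le c_1N(\alpha)$, and so
$$M^s\le M^se^{N(\alpha)/4}\|A_qh\|\le C\alpha^{-1/2}\|A_qh\|.$$

In proving (12) we may assume that $\lambda$ is large. Note that $\|h\|_j\le\lambda^j$ for $0\le j\le s$. Write $[x]=1+\lambda|x|$, $P=m+2$ and $f=w_qh$. Let $v$ be outgoing with boundary values $f$. By (3), $\|v\|_\infty\le C\lambda^4$.

*Step 1: a boundary point where $f$ is not small and varies slowly.* Put
$$h^\sharp(y_0)=\sup_{y}\,[y-y_0]^{-2}\big(|h(y)|+\lambda^{-1}|\nabla h(y)|\big).$$
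Sobolev's inequality on balls of radius $1/\lambda$ gives
$$h^\sharp(y_0)^2\le C\lambda^{d-1}\int_{\Gamma_0}[y-y_0]^{-4}\sum_{j\le3}\lambda^{-2j}|\nabla^jh(y)|^2\,dy .$$
Integrating in $y_0$ gives $\|h^\sharp\|_0\le C$. Since $\|h\|_0=1$, there is a point $y_0$ with $1+h^\sharp(y_0)\le C|h(y_0)|$.

On a ball $Q$ of radius $c/\lambda$ about $y_0$ we then have $|h|\ge|h(y_0)|/2$. By (9), some point of $Q$ has $|w_q|\ge cW$. Let $x_1$ be the corresponding point of $\Gamma_q$. Using (9) again,
$$|f(x_1)|\ge c\lambda^{-m},\qquad|\nabla f(x)|\le C\lambda\,[x-x_1]^P|f(x_1)|\quad(x\in\Gamma_q).$$

*Step 2: moving off the boundary.* Let $x_2$ maximize $[x-x_1]^{-P}|v(x)|$ on $\mathbb R^d\setminus D_q$, and put $a=|v(x_2)|$. Then
$$a\ge[x_2-x_1]^P|f(x_1)|\ge c\lambda^{-m}.$$
Since $[x-x_1]\le[x-x_2][x_2-x_1]$, we obtain
$$|v(x)|\le a[x-x_2]^P\quad(x\notin D_q),\qquad|\nabla f(x)|\le C\lambda a[x-x_2]^P\quad(x\in\Gamma_q). \tag{13}$$

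Rescale $B(x_2,2/\lambda)$ to unit size. There $v/a$ is bounded, has bounded Laplacian, and has uniformly Lipschitz values on any part of $\Gamma_q$ in the ball. It is therefore uniformly Hölder continuous up to the boundary on the half-size ball [7, Theorem 8.29]. Hence there is a point $x_3$ with
$$|x_3-x_2|\le1/\lambda,\qquad\operatorname{dist}(x_3,D_q)\ge c/\lambda,\qquad|v(x_3)|\ge a/2 .$$

*Step 3: moving a fixed distance.* By the exterior ball condition, there is a ball $B$ of radius $r_0/8$ with $x_3\in\partial B$ and $\operatorname{dist}(B,D_q)\ge c/\lambda$. Interior gradient estimates and (13) give
$$|v(x)-v(x_3)|\le Ca\lambda|x-x_3|\,[x-x_3]^P\qquad(x\in\overline B).$$

For $x\in\partial B$, let $\gamma$ be the angle between $x$ and $x_3$ seen from the centre. For an integer $\ell\ge\lambda$ consider the Jackson kernel
$$\mathcal J(x)=c_\ell\left(\frac{\sin(\ell\gamma/2)}{\sin(\gamma/2)}\right)^{2P+4},\qquad\int_{\partial B}\mathcal J=1 .$$
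It is a spherical polynomial of degree at most $(P+2)\ell$, and $0\le\mathcal J\le C\ell^{d-1}(1+\ell\gamma)^{-2P-4}$. Therefore
$$\Big|\int_{\partial B}\mathcal Jv-v(x_3)\Big|\le Ca\lambda/\ell .$$

Take $\ell=\lceil C'\lambda\rceil$ with $C'$ so large that the right side is at most $a/4$. Since $\|\mathcal J\|_{L^2}\le C\ell$, the part of $v|_{\partial B}$ of degree at most $(P+2)\ell$ has $L^2$ norm at least $ca/\ell$. By (7), the norm of $v$ on the concentric sphere of half the radius is at least $c\,2^{-(P+2)\ell}a/\ell$. So there is a point $x_4$ with
$$\operatorname{dist}(x_4,D_q)\ge r_0/16,\qquad|v(x_4)|\ge e^{-C\lambda}.$$

*Step 4: reaching the data.* The exterior is connected. If $U$ is small, $x_4$ can be joined to $\{|x|>2R\}$ by a chain of a bounded number of balls of fixed radius that stay away from $D_q$. Applying (8) along the chain gives a fixed $\vartheta>0$ with
$$|v(x_4)|\le C\Big(\sup_{|x|\ge2R}|v|\Big)^\vartheta\|v\|_\infty^{1-\vartheta}\le C\lambda^4\|v(R\,\cdot)\|_{L^2(\mathbb S)}^\vartheta .$$
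Thus $\|v(R\,\cdot)\|_{L^2(\mathbb S)}\ge e^{-C\lambda}$.

By Green's representation on $\partial B_{R'}$, the functions $v(R\,\cdot)$ and, in case (A), $v_\infty$ extend holomorphically to a fixed complex neighbourhood of $\mathbb S$, with bound $C\lambda^4$. In particular, the part of $v(R\,\cdot)$ of degree above $L$ has norm at most $C\lambda^4e^{-cL}$. For $L=\lceil C''\lambda\rceil$ with $C''$ large, the part of degree at most $L$ therefore has norm at least $e^{-C\lambda}$.

In degree $j\le L$, the near field is the far field times a factor of modulus $C|H^{(1)}_{j+d/2-1}(kR)|\le(CL)^{L+1}$. Hence $\|v_\infty\|_{L^2(\mathbb S)}\ge e^{-C\lambda\log(e\lambda)}$.

Finally, let $\varphi$ be holomorphic and bounded by $b$ in a fixed complex neighbourhood of $\mathbb S$. The two-constants theorem gives
$$\|\varphi\|_{L^2(\mathbb S)}\le C\|\varphi\|_{L^2(\Sigma)}^{\vartheta'}b^{1-\vartheta'}$$
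with a fixed $\vartheta'>0$. Applying this to $v(R\,\cdot)$ or $v_\infty$ proves (12). ∎

## 5. The Taylor remainder is almost in the range

**Proposition 8.** *There are $c_B>0$ and $C_B\ge1$ with the following property. Let $p,q\in U$, $0<\alpha\le1$, $N=N(\alpha)$ and $\|p-q\|_4\le c_B/N$. Then there are $z\in X$ and $r\in Y$ with*
$$F(p)-F(q)-A_q(p-q)=A_qz+r,\qquad|z|_\alpha+\alpha^{-1/2}\|r\|\le C_BN^{2s-9}\|p-q\|_4^2 .$$

*Proof.* Call the left side of the identity $\mathcal R$. We argue by duality. Fix $g\in Y$, take $v_g$ and $\phi$ from Section 3 for the obstacle $D_q$, and put
$$\mathcal N=\|\phi\|_0+e^{-N}\|g\|.$$

*Step 1: $v_g$ is controlled in a layer of width $1/N$.* By (5), $\|v_g\|_{L^2(D_q)}\le C\|\phi\|_0$. Let $B(\xi,r_0)\subset D_q$ be a tangent ball. Inequality (8) with $\vartheta=1/N$ gives
$$\|v_g\|_{L^2(B(\xi,2^{1/N}r_0))}\le C\|\phi\|_0^{1-1/N}\|g\|^{1/N}\le C\mathcal N,$$
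because $\|g\|\le e^N\mathcal N$. The enlarged ball contains the ball of radius $r_0/(2N)$ about the point of tangency. Interior estimates and $d/2\le2$ now give
$$|\nabla^jv_g(x)|\le C_jN^{j+2}\mathcal N\qquad\text{if }\operatorname{dist}(x,\Gamma_q)\le\frac{r_0}{4N}. \tag{14}$$

*Step 2: the remainder.* For small $c_B$, all the surfaces $\Gamma_{q+t(p-q)}$ with $0\le t\le1$ lie in this layer. Write (6) for these surfaces and differentiate twice in $t$. The function $v_g$ does not depend on $t$, and the first two derivatives of $q\mapsto\psi_q$ are bounded from $C^{2,1/2}$ to $C^0$. So (14) with $j\le2$ yields
$$|\langle\mathcal R,g\rangle|\le CN^4\|p-q\|_4^2\,\mathcal N. \tag{15}$$

*Step 3: $\mathcal N$ is controlled by the low frequencies of $w_q\phi$.* By (3), and (14) with $j\le s-1$,
$$\|\phi\|_\sigma+\|w_q\phi\|_\sigma\le CN^{\sigma+4}\mathcal N .$$
Let $\Pi_\Lambda$ be the spectral projection of $(1-\Delta_{\Gamma_0})^{1/2}$ onto $[1,\Lambda]$. Use (10) together with
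$$\|w_q\phi\|_0\le\|\Pi_\Lambda(w_q\phi)\|_0+\Lambda^{-\sigma}\|w_q\phi\|_\sigma,\qquad\Lambda=\lambda^{1+m/\sigma}.$$
The result is
$$\|\phi\|_0\le C\lambda^m\|\Pi_\Lambda(w_q\phi)\|_0+C\lambda^{-\sigma}N^{\sigma+4}\mathcal N .$$
Choose $\lambda=C'N^{1+4/\sigma}$ with $C'\ge1$ so large that the last term is at most $\mathcal N/2$. By (4), the transpose of $A_q$ is $A_q^\top g=-w_q\phi$. Hence
$$\mathcal N\le C\lambda^m\|\Pi_\Lambda A_q^\top g\|_0+2e^{-N}\|g\|. \tag{16}$$

*Step 4: duality.* By (15) and (16), the linear functional
$$(\lambda^m\Pi_\Lambda A_q^\top g,\ e^{-N}g)\longmapsto\langle\mathcal R,g\rangle$$
has norm at most $CN^4\|p-q\|_4^2$ on a subspace of $L^2(\Gamma_0)\times Y$. Represent it by a pair $(z',r')$ with the same bound. Then $\mathcal R=A_qz+r$, where $z=\lambda^m\Pi_\Lambda z'$ and $r=e^{-N}r'$. In case (D), $\mathcal R$ and $A_q$ are real, and we take real parts.

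Since $M\le\Lambda$ and $\alpha^{-1/2}e^{-N}\le1$,
$$|z|_\alpha+\alpha^{-1/2}\|r\|\le CN^4\lambda^m\Lambda^s\|p-q\|_4^2\le CN^b\|p-q\|_4^2,$$
where
$$b=4+\Big(1+\frac4\sigma\Big)\Big(s+m+\frac{sm}\sigma\Big).$$
We have $\sigma\ge15$ and $s/\sigma\le6/5$. Therefore $b\le s+3m+9\le2s-9$. ∎

## 6. Proof of Theorem 1

The proof uses only Propositions 7 and 8, so it applies to any forward map that satisfies them. Write $N_n=N(\alpha_n)$, $M_n=M(\alpha_n)$ and
$$e_n=q_n-q^\dagger,\qquad E_n=|e_n|_{\alpha_n},\qquad\eta_n=C_BN_n^{2s-9}\|e_n\|_4^2 .$$
By (11),
$$\eta_n\le C_BN_n^{2s-9}M_n^{8-2s}E_n^2\le C_2N_n^{-1/2}E_n^2. \tag{17}$$

**One step.** Suppose that $n<n_*$, $q_n\in U$ and $\eta_n\le\rho$. For small $\rho_*$ we have $q^\dagger\in U$ and $\|e_n\|_4\le c_B/N_n$. Write $A=A_{q_n}$ and $\alpha=\alpha_n$. Proposition 8 gives $z$ and $r$ such that $\hat q=q^\dagger+z$ satisfies
$$F(q_n)+A(\hat q-q_n)=g^\dagger-r,\qquad|z|_\alpha+\alpha^{-1/2}\|r\|\le\eta_n .$$

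Since $\|\hat q-q_0\|_s\le2\rho$, we may use $\hat q$ as a competitor in (1). Put $h=\tilde q_{n+1}-\hat q$. Minimality and (2) give
$$C_{\mathcal S}^{-1}\|Ah-r\|^2+\alpha\|\hat q-q_0+h\|_s^2\le C_{\mathcal S}\|r\|^2+2C_{\mathcal S}\delta^2+\alpha\|\hat q-q_0\|_s^2. \tag{18}$$

We have $\hat q-q_0=z-e_0$, and by (11)
$$|(e_0,h)_{H^s}|\le\|e_0\|_\tau\|h\|_{2s-\tau}\le M_n^{s-\tau}\|e_0\|_\tau\,|h|_\alpha .$$
Expanding the square in (18) therefore yields
$$\|h\|_s^2+\alpha^{-1}\|Ah\|^2\le C\big(M_n^{s-\tau}\|e_0\|_\tau+\eta_n\big)|h|_\alpha+C\eta_n^2+C\delta^2/\alpha .$$
By Proposition 7 the left side is at least $c|h|_\alpha^2$. Also $e_{n+1}=\operatorname{Re}(h+z)$, $M_{n+1}\le CM_n$ and $\delta\le\alpha_n$. We conclude that
$$E_{n+1}\le C_1\big(M_n^{s-\tau}\|e_0\|_\tau+\sqrt\delta+\eta_n\big). \tag{19}$$

**Part 1.** For small $\rho_*$ we have $\eta_0\le C_BN_0^{2s}\rho^2\le\rho$. Whenever the hypotheses of the step hold at $n$, (19) with $\tau=s$ gives $E_{n+1}\le3C_1\rho$. For small $\rho_*$ this implies $q_{n+1}\in U$ and, by (17),
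$$\eta_{n+1}\le9C_1^2C_2\rho^2\le\rho .$$
By induction, $E_n\le3C_1\rho$ for $1\le n\le n_*$.

**Part 2.** Put $x_n=M_n^{\tau-s}E_n$. Then $E_0\le x_0\le2N_0^{2s}\rho\le2\rho_*$. By Part 1 and (17), $\eta_n\le C\rho_*E_n$ for all $n<n_*$. Also $M_n^s\sqrt\delta\le M_n^s\sqrt{\alpha_n}\le C$. Thus (19) gives
$$x_{n+1}\le C(1+\|e_0\|_\tau)+C\rho_*x_n .$$
If $C\rho_*\le1/2$, then $x_n\le C(1+\|e_0\|_\tau)$ for all $n\le n_*$. Now apply (11).

**Part 3.** In either limit, Parts 1 and 2 give weak convergence to $q^\dagger$ in $H^s$. From (18),
$$\|q_{n+1}-q_0\|_s^2\le(\|q^\dagger-q_0\|_s+\eta_n)^2+C(\eta_n^2+\delta).$$
By (17), $\eta_n\le CN_n^{-1/2}\to0$. So the upper limit of the norms is at most the norm of the weak limit, and the convergence is strong. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We use the Borsuk–Ulam argument familiar from nonlinear widths [5]. It suffices to treat $\Sigma=\mathbb S$.

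Let $P_\ell$ be the projection onto spherical harmonics of degree at most $\ell$. Uniformly on $U$, formula (6) gives
$$\|(1-P_\ell)\mathcal Ou_q^s\|\le\begin{cases}Ce^{-c\ell}&\text{for near-field data,}\\(C/\ell)^\ell&\text{for far-field data.}\end{cases}$$
The first bound follows from analyticity of the kernel. The second follows by truncating the power series of $e^{-ik\theta\cdot x}$. Choose $\ell=\lceil C'M(\delta)\rceil$ with $C'$ so large that the bound is at most $\delta/2$.

By Weyl's law, the space $Z$ of real functions in the range of $\Pi_{C\ell}$ has larger real dimension than the range of $P_\ell$, if $C$ is large. The map
$$h\longmapsto P_\ell\big(F(q_0+h)-F(q_0-h)\big)$$
is odd and continuous on the sphere $\{h\in Z:\|h\|_\tau=\rho\}$, so it has a zero $h$. Put $q_\pm=q_0\pm h$. Then $\|F(q_+)-F(q_-)\|\le\delta$ and $\|h\|_t\ge\rho(C\ell)^{t-\tau}$. ∎

**Proof of Theorem 3.** The field $u_{q^*}$ is positive on $\partial B_R$. So for $p,q$ in a fixed small neighbourhood of $q^*$, the functions $g=F(q)+A_q(p-q)$ satisfy $g\ge c$ and $\|g\|_{C^2}\le C$ on all of $\mathbb S$. The functional in (1) is therefore continuous and strictly convex on $\mathfrak B$, and it has a unique minimizer.

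Put $Z_T=G_T-1_\Sigma g^\dagger\,d\theta$. Then
$$\mathcal S(g)-\mathcal S(g^\dagger)=\int_\Sigma\Big(g-g^\dagger-g^\dagger\log\frac g{g^\dagger}\Big)d\theta-\int\log\frac g{g^\dagger}\,dZ_T .$$
The first integral is comparable to $\|g-g^\dagger\|^2$. The second is bounded by $C\|Z_T\|_{H^{-2}(\mathbb S)}$.

Each spherical harmonic coefficient of $Z_T$ has mean zero and variance at most $C/T$. Hence $\mathbf E\|Z_T\|_{H^{-2}}^2\le C/T$. So (2) holds with $\delta=T^{-1/8}$ outside an event of probability at most $CT^{-1/2}$. On that event the error is at most $3\rho$, and off it Theorem 1 applies. This proves the upper bound.

For the lower bound, take $q_\pm$ from Theorem 2 with $\delta=T^{-1/2}$. The Kullback–Leibler divergence between the two Poisson laws is at most $CT\|F(q_+)-F(q_-)\|^2\le C$. By the two-point bound [22, Theorem 2.2], every estimator has risk at least $c\|q_+-q_-\|_t^2$ at one of the two points. ∎

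## 8. Proof of Theorem 4

Let $q$ be smooth. Define $\mathcal Df=\partial_rv|_{\Gamma_q}$, where $v$ is outgoing with boundary values $f$. Differentiating the identity $u_{q+th}(x_{q+th}(y))=0$ twice in $t$ gives (compare [9])
$$F''(q)(h,h)=K_q\big(2h\,\mathcal D(w_qh)-h^2\partial_r^2u_q\big). \tag{20}$$

### Part (a)

Take $q=q^\dagger$. Choose smooth real functions $\chi,\zeta$ with $\chi w_q\not\equiv0$ and $d\zeta\ne0$ on $\operatorname{supp}\chi$. Put $f_j=\chi\cos(j\zeta)$. The operator $K_q$ has a smooth kernel, so $\|A_qf_j\|$ decays faster than every power of $j$.

The operator $\mathcal D$ is $\nu_0\cdot\nu$ times the exterior Dirichlet-to-Neumann map, plus a tangential vector field. It is thus pseudodifferential of order one, and the even part of its principal symbol is $-(\nu_0\cdot\nu)|\xi|_{\Gamma_q}$. Consequently
$$j^{-1}\big(2f_j\mathcal D(w_qf_j)-f_j^2\partial_r^2u_q\big)\rightharpoonup-\chi^2w_q(\nu_0\cdot\nu)|d\zeta|_{\Gamma_q}\not\equiv0$$
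weakly in $L^2$. The operator $K_q$ is compact, and it is injective by unique continuation. Hence $\|F''(q)(f_j,f_j)\|\ge cj$ for large $j$.

Put $t_j=j^{-s-1}$ and $h_j=t_jf_j$, so that $h_j\to0$ in $H^s$. Taylor's formula in $C^{2,1/2}$ gives, for large $j$,
$$\|F(q+h_j)-F(q)\|\ge ct_j^2j-Ct_j^3j^9-\|A_qh_j\|\ge c'j^{-2s-1}.$$
Since $\|A_qh_j\|$ decays faster than every power, (a) follows. ∎

### Part (b)

Write $K=K_0$ and $w=w_0$. By rotation we may take $u^i=e^{ikx_1}$. Let $H_\nu=H^{(1)}_\nu(k)$. Separation of variables shows that $K$ is a Fourier multiplier with moduli $\mu_j=c/|H_{|j|}|$, and that
$$\hat w_j=-\frac{2i}\pi\,\frac{i^{|j|}}{H_{|j|}} .$$

We use the large-order asymptotics
$$\frac1{H_\nu}=\frac{i\pi(k/2)^\nu}{\Gamma(\nu)}\,(1+o(1)),\qquad|\nu|\to\infty,\quad|\arg\nu|\le\frac\pi4. \tag{21}$$
Away from the integers, this follows from $H_\nu=(J_{-\nu}-e^{-i\pi\nu}J_\nu)/(i\sin\pi\nu)$ and the Bessel series. Near the integers it then follows from the maximum principle.

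Regard $A=A_0$ as a map between *real* Hilbert spaces, defined on real $H^s$. Put $R_\alpha=(A^*A+\alpha)^{-1}A^*$. For $q^\dagger\equiv t$ and $\alpha_0=\alpha$ we have $q_1^{\mathbb R}=R_\alpha(F(t)-F(0))$.

On the unit circle $\partial_r^2u_0=-w$. So (20) gives $F''(0)(1,1)=K\psi$ with $\psi=2\mathcal Dw+w$. A nonzero outgoing wave has positive flux, and therefore
$$\operatorname{Im}\int\bar w\psi=2\operatorname{Im}\int\bar w\,\mathcal Dw>0. \tag{22}$$

Suppose that (b) fails for some $a$. With $N=N(\alpha)$, this means that
$$\|R_\alpha(F(t)-F(0))\|_0\le N^a\qquad\text{for all small }\alpha\text{ and all }|t|\le N^{-a}.$$
We derive a contradiction with (22).

*Step 1: $h_\alpha=R_\alpha K\psi$ grows at most polynomially in $N$.* The map $t\mapsto F(t)$ is analytic, and $\|R_\alpha\|\le\alpha^{-1/2}$. So on $|t|\le N^{-a}$, the function $R_\alpha(F(t)-F(0))$ is within $O(1)$ of its Taylor polynomial of degree $\lceil N\rceil+2$. Markov's inequality for the second derivative of a polynomial gives $\|h_\alpha\|_0\le CN^{3a+4}$.

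The residual $y_\alpha=K\psi-Ah_\alpha=K(\psi+wh_\alpha)$ is bounded. The normal equation reads
$$\alpha(1-\partial_\theta^2)^sh_\alpha=-\operatorname{Re}(\bar wK^*y_\alpha).$$
The Fourier coefficients of the right side are $O(e^{-|j|})$, uniformly in $\alpha$. The modes $|j|>N$ therefore contribute $O(1)$ to $\|h_\alpha\|_s$. Hence $\|h_\alpha\|_s\le CN^b$ with $b=3a+4+s$.

*Step 2: the limiting residual is very smooth.* By the spectral theorem, $y_\alpha\to y_0$ with $A^*y_0=0$. The identity
$$h_{\alpha/2}-h_\alpha=\tfrac\alpha2\big(A^*A+\tfrac\alpha2\big)^{-1}h_\alpha$$
gives $\|y_{\alpha/2}-y_\alpha\|\le\sqrt\alpha\,\|h_\alpha\|_s$. Summing dyadically, and using the formula for $y_\alpha$, we get
$$\|y_\alpha-y_0\|\le C\sqrt\alpha\,N^b,\qquad|\hat y_\alpha(j)|\le C\mu_jN^b. \tag{23}$$
Taking $\alpha=\mu_j^2$ yields $|\hat y_0(j)|\le C\mu_j(1+|j|)^{2b}$. So $\varphi=K^*y_0$ satisfies
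$$|\hat\varphi_j|\le\frac{C^{|j|+1}}{(|j|!)^2},\qquad\operatorname{Re}(\bar w\varphi)=0 .$$

Extend $w$ and $\varphi$ to $z\in\mathbb C\setminus\{0\}$ by their Laurent series, and write $f^*(z)=\overline{f(1/\bar z)}$. Then
$$w^*\varphi+w\varphi^*=0,\qquad|\varphi(z)|+|\varphi^*(z)|\le Ce^{C\sqrt{|z|}}\quad(|z|\ge1). \tag{24}$$

*Step 3: $\varphi=0$.* As $r\to\infty$,
$$w(\mp ir)=-\frac{2i}\pi\sum_{j\ge0}\frac{(\pm r)^j}{H_j}+O(1),\qquad|w^*(-ir)|=|w(ir)|.$$
Put $x=kr/2$. By (21), $|w(-ir)|\sim2xe^x$.

For the alternating series, fix a large integer $j_0$. By the residue theorem, the sum over $j\ge j_0$ is a constant times
$$\int\frac{r^\nu\,d\nu}{H_\nu\sin\pi\nu},$$
taken along the two rays $\nu=\xi\pm i(\xi-j_0+\frac12)$ with $\xi\ge j_0-\frac12$. On these rays $|\sin\pi\nu|\ge ce^{\pi\xi}$. Also, by [24, (5.6.7)],
$$|\Gamma(\nu)|\ge\Gamma(\xi)(\cosh\pi\operatorname{Im}\nu)^{-1/2}\ge\Gamma(\xi)e^{-\pi\xi/2}.$$
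The integral is therefore bounded by
$$C\int_{j_0-1/2}^\infty\frac{(xe^{-\pi/2})^\xi}{\Gamma(\xi)}\,d\xi\le Ce^{x/2}.$$
Thus $|w^*(-ir)/w(-ir)|\le Ce^{-kr/4}$.

By (24), the function $\Psi(z)=\varphi^*(z)e^{ikz/5}$ is bounded on the ray $\arg z=-\pi/2$. It decays exponentially on the rays $\arg z=\pi/6$ and $\arg z=5\pi/6$. It has exponential type, and the three sectors between these rays have opening $2\pi/3<\pi$. By the Phragmén–Lindelöf principle, $\Psi$ is bounded on $|z|\ge1$ and hence holomorphic at infinity. Exponential decay on a ray now forces $\Psi=0$. So $\varphi=0$, and therefore $y_0=0$.

*Step 4: the contradiction.* The function $h_\alpha$ is real, and $|\hat w_j|=C\mu_j$. By (23) with $y_0=0$,
$$\operatorname{Im}\int\bar w\psi=\operatorname{Im}\int\bar w(\psi+wh_\alpha)\le C\sum_j|\hat y_\alpha(j)|\le CN^b\alpha^{1/4}\sum_j\mu_j^{1/2}.$$
The right side tends to $0$ as $\alpha\to0$. This contradicts (22). ∎
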